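\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Extension from connected sets by a change of variables\\
for non-local functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the extension theorem of Braides, Chiad\`o Piat and
D'Elia for convolution-type energies on periodic connected sets. The extension
operator is the composition with a single piecewise affine map.

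\smallskip
\noindent
{\bf Keywords:} extension operators, non-local functionals, perforated
domains, Poincar\'e inequality

\smallskip
\noindent
{\bf AMS Classifications.} 49J45, 35B27, 46E30

\section{Introduction}
This paper deals with convolution-type energies on perforated domains, such as
\begin{equation}\label{energy}
\frac1{\e^{d+p}}\int_{(\Omega\cap\e E)^2}
a\Bigl(\frac{y-x}{\e}\Bigr)|u(x)-u(y)|^p\,dx\,dy .
\end{equation}
Here $\Omega\subset\R^d$ is open, $E$ is a periodic connected open set with
Lipschitz boundary, and $\e>0$ is a small parameter. The kernel $a$ is
non-negative, and is bounded from below by a positive constant on a ball of
radius $r$ centred at the origin.

When $E=\R^d$ these energies approximate Sobolev seminorms \cite{BBM}, and their
compactness and homogenization properties are described in \cite{AABPT}. To use
that theory for a general $E$, one extends $u$ to the holes
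$\Omega\setminus\e E$, with a bound on the energy that is uniform in $\e$. For
Sobolev functions this was done by Acerbi, Chiad\`o Piat, Dal Maso and
Percivale \cite{ACDP}. For the energies \eqref{energy}, Braides and Piatnitski
\cite{BP} treated the case of $p=2$ and bounded, well-separated holes. The
general case is the main result of Braides, Chiad\`o Piat and D'Elia
\cite[Theorem 2.2]{BCD}, who apply it to compactness and homogenization. Their
proof builds local extensions by reflection and cut-off, and glues them with a
partition of unity. Each of these two steps requires an analysis of seven
possible positions of the pair $(x,y)$.

The simplest earlier approach that we know of is due to Cherdantsev, Piatnitski
and Vel\v{c}i\'c \cite[Appendix A]{CPV}. They observed that a non-local energy
does not require the extension to match $u$ at $\partial E$, and that the holes
can be filled with local averages of $u$. In place of boundary regularity they
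assume a lower density bound, together with the existence of discrete paths
with a bounded number of short steps inside a fixed cube (see
\cite[Section 2]{CPV}). To recover the theorem of \cite{BCD} in this way, one has
to check these conditions at every scale $r$, with a cube independent of $r$.

We take the observation of \cite{CPV} one step further and dispense with the
averages as well. In each periodicity cell we shrink the hole into a small cube
contained in $E$, and we leave the points of $E$ fixed. This defines a map
$\pi:\R^d\to E$, and the extension is
\begin{equation}\label{operator}
T_\e u(x)=u\bigl(\e\,\pi(x/\e)\bigr).
\end{equation}
Every difference $T_\e u(x)-T_\e u(y)$ is then a difference of two values of
$u$, so a change of variables takes the energy of $T_\e u$ back to the
perforated domain. There are no averages to compare with $u$ or with each other,
and no cases to distinguish. What remains is a Poincar\'e inequality on one
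fixed bounded connected set. We obtain it from the triangle inequality on a
finite cover, so that no density bound is needed and no paths of interior balls
have to be constructed.

The map $\pi$ (Lemma \ref{fold}) is the new ingredient. The other two lemmas are
known in substance, and we prove them in full. Lemma \ref{envelope} is a form of
\cite[Lemma 2.3]{ACDP}. Lemma \ref{poincare} corresponds to \cite[Lemma 3.3]{BP}
and \cite[Lemma 2.8]{BCD}; the use of finite chain coverings for such
inequalities is standard (see {\it e.g.}~\cite[Section 7.2]{F}). The final
summation over the cells is as in \cite{ACDP,BCD}. No result from these works is
used in the proof.

\subsubsection*{Notation}
\begin{itemize}
\item The exponent $p\in[1,+\infty)$ is fixed. We write $|A|$ for the Lebesgue
measure of $A$, and $A^2=A\times A$.
\item $Q=[0,1)^d$. The {\em cells} are the sets $\alpha+Q$ with
$\alpha\in\Z^d$; they form a partition of $\R^d$.
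\item A set $E\subset\R^d$ is {\em periodic} if $\alpha+E=E$ for all
$\alpha\in\Z^d$.
\item $\Omega(\lambda)=\{x\in\Omega:\dist(x,\partial\Omega)>\lambda\}$ for
$\lambda>0$.
\item $D_r=\{(x,y)\in\R^d\times\R^d:|x-y|\le r\}$ for $r>0$.
\end{itemize}

\section{The extension theorem}
We first specify the regularity required of $E$, and then state the result.

\begin{definition}\label{lip}
An open set $E\subset\R^d$ has {\em Lipschitz boundary} if every
$x\in\partial E$ lies in a bounded open rectangle $U_x$, in suitable
coordinates, such that $U_x\cap E$ is connected and consists of the points of
$U_x$ below the graph of a Lipschitz function.
\end{definition}

We will only use that $U_x\cap E$ is connected. This property is part of the
definition in \cite{BCD}, and can always be achieved by shrinking the base of
the rectangle.

\begin{thm}\label{main}
Let $E$ be a non-empty periodic connected open subset of $\R^d$ with Lipschitz
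boundary, let $\Omega\subset\R^d$ be open, and let $R>0$. Then there exist
$k_0>0$ and, for every $\e>0$, a linear continuous operator
$T_\e:L^p(\Omega\cap\e E)\to L^p(\Omega)$ such that, for all
$u\in L^p(\Omega\cap\e E)$ and all $r>0$,
\begin{gather}
T_\e u=u\quad\text{a.e.~in }\Omega\cap\e E,\label{e1}\\
\int_\Omega|T_\e u|^p\,dx\le c_1\int_{\Omega\cap\e E}|u|^p\,dx,\label{e2}
\end{gather}
and
\begin{multline}\label{e3}
\int_{(\Omega(\e k_0))^2\cap D_{\e R}}|T_\e u(x)-T_\e u(y)|^p\,dx\,dy\\
\le c_2(r)\int_{(\Omega\cap\e E)^2\cap D_{\e r}}|u(x)-u(y)|^p\,dx\,dy .
\end{multline}
The constant $c_1$ depends only on $E$, the constant $k_0$ only on $E$ and $R$,
and $c_2(r)$ only on $E$, $R$, $p$ and $r$.
\end{thm}

The choice $R=1$ gives \cite[Theorem 2.2]{BCD}. There $\Omega$ is bounded,
$p>1$, estimate \eqref{e3} is obtained for some $R=R(E)$, and the left-hand side
of \eqref{e2} is taken over $\Omega(\e k_0)$ only. On the connectedness of $E$,
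see Example \ref{disconnected}.

\subsection{Technical lemmas and proof of the main result}
The argument has three steps. Lemma \ref{fold} moves integrals from a union of
cells to its intersection with $E$. Lemma \ref{envelope} places that intersection
inside a bounded connected subset of $E$. On such a set, Lemma \ref{poincare}
controls all interactions by those of range $r$. Throughout this subsection $E$
is as in Theorem \ref{main}.

\begin{lemma}\label{fold}
There exist a constant $M$ and a Borel map $\pi:\R^d\to E$, which is the
identity on $E$ and maps each cell into itself, such that
\begin{equation}\label{change}
\int_K f(\pi(x))\,dx\le M\int_{K\cap E}f(x)\,dx
\end{equation}
for every union of cells $K$ and every Borel function $f\ge0$.
\end{lemma}

\begin{proof}
Since $E$ is non-empty, open and periodic, $Q\cap E$ contains a cube
$z+\delta Q$ with $\delta>0$. For $\alpha\in\Z^d$ and $x\in\alpha+Q$ we set
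\[
\pi(x)=
\begin{cases}
x&\text{if }x\in E,\\
\alpha+z+\delta(x-\alpha)&\text{if }x\notin E.
\end{cases}
\]
Then
\[
\int_{\alpha+Q}f(\pi(x))\,dx
\le\int_{(\alpha+Q)\cap E}f\,dx+\delta^{-d}\int_{\alpha+z+\delta Q}f\,dx .
\]
Since $\alpha+z+\delta Q\subset(\alpha+Q)\cap E$, summing over the cells of $K$
gives \eqref{change} with $M=1+\delta^{-d}$.
\end{proof}

The next lemma is the only place where we use the regularity of $\partial E$.

\begin{lemma}\label{envelope}
For every bounded set $K$ that meets $E$, there exists a bounded connected open
set $A$ with $K\cap E\subset A\subset E$.
\end{lemma}

\begin{proof}
Each $x\in\overline E$ has a bounded open neighbourhood $U_x$ such that
$U_x\cap E$ is connected: a small ball if $x\in E$, and the rectangle of
Definition \ref{lip} if $x\in\partial E$. Finitely many of the $U_x$ cover the
compact set $\overline K\cap\overline E$. Being open and connected, $E$ is
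path-connected, so we can join the corresponding sets $U_x\cap E$ by finitely
many paths in $E$. These sets and paths form a bounded connected set $C$ with
$K\cap E\subset C\subset E$. Take an open ball $B\supset C$, and let $A$ be the
connected component of $B\cap E$ that contains $C$.
\end{proof}

\begin{lemma}\label{poincare}
Let $A\subset\R^d$ be a non-empty bounded connected open set, and let $r>0$.
There exists $c=c(A,r,p)$ such that, for all $u\in L^p(A)$,
\begin{equation}\label{poi}
\int_{A^2}|u(x)-u(y)|^p\,dx\,dy\le c\int_{A^2\cap D_r}|u(x)-u(y)|^p\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ denote the integral on the right-hand side. For non-empty open sets
$U,V\subset A$ we define
\[
\rho(U,V)=\Bigl(\frac1{|U||V|}\int_{U\times V}|u(x)-u(y)|^p\,dx\,dy\Bigr)^{1/p}.
\]
Minkowski's inequality on $U\times W\times V$, with the normalized Lebesgue
measure, gives $\rho(U,V)\le\rho(U,W)+\rho(W,V)$.

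Since $A$ is bounded, it is the union of finitely many non-empty open sets
$U_1,\dots,U_n$ of diameter at most $r/2$. Let $m=\min_i|U_i|>0$. If $U_i$ meets
$U_j$, then $U_i\times U_j\subset D_r$, and hence
$\rho(U_i,U_j)\le(I/m^2)^{1/p}$. Any two members of the cover are linked by at
most $n$ such steps: otherwise the members that can be reached from a given one,
and those that cannot, would split $A$ into two disjoint non-empty open sets.
Therefore $\rho(U_i,U_j)\le n(I/m^2)^{1/p}$ for all $i,j$, and
\[
\int_{A^2}|u(x)-u(y)|^p\,dx\,dy\le\sum_{i,j=1}^n|U_i||U_j|\,\rho(U_i,U_j)^p
\le\frac{n^{p+2}|A|^2}{m^2}\,I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
We take a Borel representative of $u$, extend it by zero to $\R^d$, and define
$T_\e u$ on $\Omega$ by \eqref{operator}. The substitution $x=\e x'$ multiplies
both sides of \eqref{e2} by $\e^d$ and both sides of \eqref{e3} by $\e^{2d}$, and
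replaces $\Omega$ by $\e^{-1}\Omega$. Our constants will not depend on $\Omega$,
so we may suppose that $\e=1$.

The operator $T_1u=u\circ\pi$ is linear, and it satisfies \eqref{e1} because
$\pi$ is the identity on $E$. Inequality \eqref{change}, with $K=\R^d$ and
$f=|u|^p$, gives \eqref{e2} with $c_1=M$. In particular $T_1$ is well defined on
equivalence classes and is continuous.

To prove \eqref{e3}, fix an integer $\ell\ge R$ and let $K=[-\ell,\ell+1)^d$. Let
$A$ be given by Lemma \ref{envelope}, and set
\[
k_0=\diam(Q\cup A),\qquad
J=\{\alpha\in\Z^d:(\alpha+Q)\cap\Omega(k_0)\ne\emptyset\}.
\]
None of these objects depends on $r$. We note three facts.
\begin{itemize}
\item[(i)] The sets $(\alpha+K)^2$, $\alpha\in J$, cover $(\Omega(k_0))^2\cap D_R$.
Indeed, if $x\in\alpha+Q$ and $|x-y|\le R$, then $x,y\in\alpha+K$.
\item[(ii)] For $\alpha\in J$ we have
$(\alpha+K)\cap E\subset\alpha+A\subset\Omega\cap E$. This follows from the
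periodicity of $E$, since $\alpha+A$ lies within distance $k_0$ of a point of
$\Omega(k_0)$.
\item[(iii)] Each point belongs to at most $(k_0+1)^d$ of the sets $\alpha+A$,
since $\diam A\le k_0$.
\end{itemize}
We now use (i); then \eqref{change} in each variable, together with (ii); then
\eqref{poi} for $u(\alpha+\cdot)$; and finally (ii) and (iii). This gives
\begin{align*}
&\int_{(\Omega(k_0))^2\cap D_R}|T_1u(x)-T_1u(y)|^p\,dx\,dy\\
&\qquad\le\sum_{\alpha\in J}\int_{(\alpha+K)^2}|u(\pi(x))-u(\pi(y))|^p\,dx\,dy\\
&\qquad\le M^2\sum_{\alpha\in J}\int_{(\alpha+A)^2}|u(x)-u(y)|^p\,dx\,dy\\
&\qquad\le M^2c\sum_{\alpha\in J}\int_{(\alpha+A)^2\cap D_r}|u(x)-u(y)|^p\,dx\,dy\\
&\qquad\le M^2c\,(k_0+1)^d\int_{(\Omega\cap E)^2\cap D_r}|u(x)-u(y)|^p\,dx\,dy,
\end{align*}
which is \eqref{e3} with $c_2(r)=M^2(k_0+1)^d\,c(A,r,p)$.
\end{proof}

\subsection{Comments on the hypotheses}
The connectedness of $E$ is assumed in the introduction of \cite{BCD} and in
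its Lemma 2.7, but is not repeated in the statement of its Theorem 2.2. It cannot
be dropped.

\begin{example}\label{disconnected}
Let $E$ be the union of the open balls of radius $1/4$ centred at the points of
$\Z^d$, let $\Omega$ be an open cube, and let $r<1/2$. If $u$ takes a different
constant value on each ball of $\e E$, then the right-hand side of \eqref{e3}
vanishes. For any $R>0$, estimate \eqref{e3} would force $T_\e u$ to be constant
a.e.~in $\Omega(\e k_0)$. This contradicts \eqref{e1} when $\e$ is small.
\end{example}

\begin{rmk}
The regularity of $\partial E$ serves only to make $k_0$ independent of $r$, in
agreement with \cite{CPV}. Indeed, let $E$ be any non-empty periodic connected
open set, and fix $r$. Cover $K\cap E$ by finitely many non-empty sets $B\cap E$,
where $B$ is an open ball of radius $r/4$. Join these sets by finitely many
paths in $E$, and cover the paths by finitely many further sets of the same
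form, with centres on the paths. Any two of the sets so obtained are linked by a
chain of overlapping ones, so the proof of Lemma \ref{poincare} applies to their
union $A$. With this $A$ the proof of Theorem \ref{main} is unchanged, except
that $k_0$ now depends on $r$.
\end{rmk}

\begin{rmk}
The proof applies word for word to functions with values in $\R^m$. Moreover,
since $\pi$ maps each cell into itself, (ii) shows that
$\e\,\pi(x/\e)\in\Omega\cap\e E$ for all $x\in\Omega(\e k_0)$. Hence, if $u$ takes
its values in a set $S$, such as a sphere or $\{0,1\}$, then so does $T_\e u$ on
$\Omega(\e k_0)$. Extensions based on averages or cut-off functions do not in
general preserve non-convex constraints.
\end{rmk}

\end{document}
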